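\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\dx}{\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Sing}{Sing}

\title{The free boundary Schur process and its pfaffian shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Betea, Bouttier, Nejjar and Vuleti\'c proved that the Schur process with two free boundaries becomes a pfaffian point process after a certain random even shift. We determine all the independent shifts with this property. They form an explicit two-parameter family, which includes shifts taking odd values, and we give the correlation kernel whenever the partition function is finite. The classification holds for every process except those specialized in at most one variable, for which it is false. For shifts of constant parity it holds without exception, and already for a single partition of the process. In particular, the unshifted process is never pfaffian.
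\end{abstract}

\section{Introduction}

The subject of this paper is the free boundary Schur process of Betea, Bouttier, Nejjar and Vuleti\'c \cite{BBNV}, and the random shifts which make it pfaffian. The process depends on an integer $N\geq1$, on two reals $u,v>0$, and on nonnegative specializations $\rho_1^\pm,\dots,\rho_N^\pm$ of the algebra of symmetric functions. It is the random sequence of partitions
\[
\mu^{(0)}\subset\lambda^{(1)}\supset\mu^{(1)}\subset\cdots\subset\lambda^{(N)}\supset\mu^{(N)}
\]
whose law is proportional to
\begin{equation}\label{eq:weight}
u^{|\mu^{(0)}|}v^{|\mu^{(N)}|}\prod_{k=1}^N s_{\lambda^{(k)}/\mu^{(k-1)}}(\rho_k^+)\,s_{\lambda^{(k)}/\mu^{(k)}}(\rho_k^-).
\end{equation}
Our only assumption is that the total weight $Z$ is finite. This forces $q:=uv<1$.

The sequence can be encoded by a planar point process. The main theorem of \cite{BBNV} says that this point process is pfaffian once it is translated vertically by an independent even integer $D$ with $\Prob(D=c)\propto t^cq^{c^2/2}$. That paper also states, without proof, that the unshifted process is in general not pfaffian. We turn the theorem into an equivalence: the shifts which work are exactly those of the form
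\begin{equation}\label{eq:theta}
\Prob(D=c)=A_{c\bmod 2}\;t^c\,q^{c^2/2},\qquad c\in\Z,\qquad t>0,\quad A_0,A_1\geq0,
\end{equation}
provided that the specializations together amount to more than a single variable. We also show that this proviso is necessary.

\paragraph{Context and motivations.}
No shift is needed for the original Schur process, which is determinantal \cite{OR}, nor for the process with one free boundary, which is pfaffian \cite{BR}. Shifts first appeared in Borodin's periodic Schur process \cite{Bor}; see \cite{BB} for their fermionic meaning. The theorem of \cite{BBNV} was extended to weighted boundaries in \cite{BBNV19}, with the same even shift. The free boundary process has since been applied to half-space KPZ models \cite{IMS}, and deformed to the $q$-Whittaker and Hall--Littlewood settings \cite{HW}. We know of no earlier result on other shifts for this process, and of no converse.

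The sufficiency of \eqref{eq:theta} is the easier half. It follows from a multiple integral in \cite{BBNV} and from an elliptic pfaffian identity of Okada \cite{Oka}, a particular case of which was already recognized in \cite{BBNV}.

The converse has to exclude every conceivable kernel, so it calls for an obstruction which depends only on the law of the process. For determinantal processes one can use relations between principal minors, as Gavrilova and Petrov did for Grothendieck random partitions \cite{GP}; see also \cite{HO} for minors depending only on their size. Our obstruction is geometric: the generating polynomials of a pfaffian process are singular in codimension at most six. The use of singular loci to exclude determinantal representations goes back to von zur Gathen \cite{vzG}, see also \cite{ABV}. We need a version which survives limits, because we reach tractable polynomials only by degenerating the process.

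\paragraph{Outline.}
Section~\ref{sec:main} states the results. The kernel is derived in Section~\ref{sec:kernel}. The obstruction is set up in Section~\ref{sec:poly} and applied in Section~\ref{sec:converse}. Section~\ref{sec:exc} treats the exceptional processes, and Section~\ref{sec:conc} lists what is left open. An elementary lemma is deferred to the appendix.

\section{Main results}\label{sec:main}

\paragraph{Preliminaries on symmetric functions.}
We follow \cite[Chapter I]{Mac}. A nonnegative specialization $\rho$ is described by its generating function
\[
H(\rho;z)=\sum_{m\geq0}h_m(\rho)z^m=e^{\gamma z}\prod_{j\geq1}\frac{1+\beta_jz}{1-\alpha_jz},
\]
where the parameters are nonnegative and summable. We write $\alpha(\rho)$ and $\beta(\rho)$ for the largest $\alpha_j$ and the largest $\beta_j$. We call $\rho$ a \emph{single variable} if $H=(1-az)^{-1}$, a \emph{dual variable} if $H=1+az$, and \emph{Plancherel} if $H=e^{az}$, for some $a>0$. The union of specializations multiplies their generating functions, and $H(a\rho;z):=H(\rho;az)$. We set $\rho^\pm:=\bigcup_\ell\rho^\pm_\ell$, $\rho^+_{\leq i}:=\bigcup_{\ell\leq i}\rho^+_\ell$, and so on.

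\paragraph{Point process.}
Let $\Z':=\Z+\frac12$. To a partition $\lambda$ and an integer $c$ we associate
\[
S=\Sg(\lambda,c):=\{\lambda_j-j+\tfrac12+c:\ j\geq1\}\subset\Z'.
\]
This set determines $\lambda$ and its \emph{charge} $c$. Its \emph{energy} $E(S):=|\lambda|+c^2/2$ increases by $k$ when a point $k$ is added to $S$.

We put $\lambda^{(k+1/2)}:=\mu^{(k)}$, so that the partitions of the process are indexed by $\mathcal T:=\{\frac12,1,\dots,N+\frac12\}$. A \emph{shift} is a $\Z$-valued random variable $D$ independent of the process. The shifted point process is
\[
\Sg_D:=\{(i,k):\ i\in\mathcal T,\ k\in\Sg(\lambda^{(i)},D)\}.
\]
The configuration of \cite{BBNV} is its restriction to integer $i$. As noted there, the other lines are reached by inserting zero specializations.

A point process $\Sg$ on a countable set is \emph{pfaffian} if there is a $2\times2$ complex matrix kernel with $K(x,y)=-K(y,x)^T$ such that $\Prob(U\subset\Sg)=\pf K_U$ for all finite $U$, where $K_U:=[K(x,y)]_{x,y\in U}$. Nothing else is required of $K$. Determinantal processes are pfaffian, and so are restrictions and complements of pfaffian processes.

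\paragraph{Correlations for theta shifts.}
We record the law of a shift by the sequence
\[
\omega_c:=q^{-c^2/2}\Prob(D=c).
\]
We say that $D$ is a \emph{theta shift} if its law has the form \eqref{eq:theta}, that is, if $\omega_{c+2}=t^2\omega_c$ for some $t>0$ and all $c$. Let $p:=q^2$ and $\theta(x):=(x,p/x;p)_\infty$, where $(a,b,\dots;p)_\infty:=\prod_{n\geq0}(1-ap^n)(1-bp^n)\cdots$. Define
\begin{gather*}
F(i,z):=\frac{H(\rho^+_{\leq i};z)}{H(\rho^-_{\geq i};1/z)}\prod_{n\geq0}\frac{H(\rho^-;u^2p^nz)\,H(\rho^+;p^{n+1}z)}{H(\rho^+;v^2p^n/z)\,H(\rho^-;p^{n+1}/z)},\\
f_{i,k}(z):=\frac{(p;p)_\infty\,F(i,z)}{z^{k+3/2}\,(uz,-v/z;q)_\infty},\qquad
g_{i,k}(w):=-\frac{v\,(p;p)_\infty\,w^{k-3/2}}{F(i,w)\,(-uw,v/w;q)_\infty}.
\end{gather*}
Our contours are positively oriented Jordan curves in the annulus $v<|z|<1/u$ which surround $0$ and meet the real axis in two points only. The contour $\mathcal C_i$ has $-\beta(\rho^-_{\geq i})$ inside and $1/\alpha(\rho^+_{\leq i})$ outside. The contour $\mathcal C^*_i$ has $\alpha(\rho^-_{\geq i})$ inside and $-1/\beta(\rho^+_{\leq i})$ outside.

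\begin{thm}\label{thm:kernel}
Let $D$ be a theta shift, and set
\[
\Theta(x):=\E\,x^D,\qquad \kappa(x,y):=\frac{x\,\theta(y/x)}{\theta(xy)}\,\Theta(xy).
\]
Then $\Sg_D$ is pfaffian, with kernel
\begin{align*}
K_{1,1}(i,k;i',k')&=\frac1{(2\im\pi)^2}\oint_{\mathcal C_i}\dx z\oint_{\mathcal C_{i'}}\dx w\;f_{i,k}(z)f_{i',k'}(w)\,\kappa\Big(\frac zv,\frac wv\Big),\\
K_{1,2}(i,k;i',k')=-K_{2,1}(i',k';i,k)&=\frac1{(2\im\pi)^2}\oint_{\mathcal C_i}\dx z\oint_{\mathcal C^*_{i'}}\dx w\;f_{i,k}(z)g_{i',k'}(w)\,\kappa\Big(\frac zv,\frac vw\Big),\\
K_{2,2}(i,k;i',k')&=\frac1{(2\im\pi)^2}\oint_{\mathcal C^*_i}\dx z\oint_{\mathcal C^*_{i'}}\dx w\;g_{i,k}(z)g_{i',k'}(w)\,\kappa\Big(\frac vz,\frac vw\Big).
\end{align*}
In $K_{1,2}$, the contour $\mathcal C^*_{i'}$ lies inside $\mathcal C_i$ if $i\leq i'$, and outside it otherwise.
\end{thm}

The case $A_1=0$ is \cite[Theorem 2.5]{BBNV}, up to a conjugation of the kernel. The case $A_0=A_1$ is the shift of \cite{Bor}, which we call a \emph{Borodin shift}. Thus the periodic and free boundary processes admit a common shift, and evenness is not needed. In \cite{BBNV} the theorem is stated for $u,v\leq1$ and for $H(\rho_k^\pm;\cdot)$ analytic and nonzero in a disk of radius larger than $1$, with a pointer to a longer version for weaker conditions. Noncircular contours allow us to assume only $Z<\infty$.

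\paragraph{The converse.}
We call the process \emph{exceptional} if $\rho^+\cup\rho^-$ is zero, a single variable or a dual variable.

\begin{thm}\label{thm:converse}
Let $D$ be any shift.
\begin{enumerate}
\item[(i)] Suppose that $\Sg(\lambda^{(i)},D)$ is pfaffian for one $i\in\mathcal T$. Then $\omega$ satisfies a linear recurrence with constant coefficients of order at most $5$. If moreover $D$ has constant parity, then $D$ is a theta shift.
\item[(ii)] If the process is not exceptional, then $\Sg_D$ is pfaffian if and only if $D$ is a theta shift.
\end{enumerate}
\end{thm}

Part (i) applies to all processes, exceptional or not. It has the following consequence.

\begin{cor}
The even shifts which make the configuration of \cite{BBNV} pfaffian are exactly those of \cite[Theorem 2.5]{BBNV}. In particular, for all $u,v>0$ and all specializations, the unshifted process is neither pfaffian nor determinantal, even when restricted to one line.
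\end{cor}

The hypothesis in part (ii) is optimal.

\begin{prop}\label{prop:exc}
If the process is exceptional, then $\Sg_D$ is pfaffian whenever the law of $D$ is a mixture of the laws of two Borodin shifts.
\end{prop}

Indeed, such a mixture has $\omega_c=At_1^c+A't_2^c$, and it is not a theta shift if $A,A'>0$ and $t_1\neq t_2$.

\section{The correlation kernel}\label{sec:kernel}

In this section we prove Theorem~\ref{thm:kernel}. Multiplying $u$ and the $\rho_k^+$ by a positive constant, and dividing $v$ and the $\rho_k^-$ by it, preserves the process and only conjugates the kernel. So we may assume that $u=v<1$.

\paragraph{Small specializations.}
Suppose first that all specializations have been multiplied by a small $\epsilon>0$. The contours may then be deformed into circles. Let $U=\{(i_1,k_1),\dots,(i_n,k_n)\}$ with $i_1\leq\cdots\leq i_n$. By \cite[Theorem 3.14]{BBNV}, applied after inserting zero specializations,
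\begin{equation}\label{eq:nfold}
\Prob(U\subset\Sg_0)=\frac1{(2\im\pi)^{2n}}\oint\cdots\oint\;\Xi\;\prod_{j=1}^n\Big(-\frac{w_j}v\Big)f_{i_j,k_j}(z_j)\,g_{i_j,k_j}(w_j)\,\dx z_j\,\dx w_j,
\end{equation}
where the contours are circles with $1/u>|z_1|>|w_1|>\cdots>|z_n|>|w_n|>v$, and
\[
\Xi:=\frac{\prod_{j,l}\theta(u^2z_jw_l)}{\prod_{j\leq l}\theta(w_l/z_j)\prod_{j<l}\theta(z_l/w_j)}\prod_{j<l}\frac{\theta(z_l/z_j)\,\theta(w_l/w_j)}{\theta(u^2z_jz_l)\,\theta(u^2w_jw_l)}.
\]
Set $x_{2j-1}:=z_j/v$, $x_{2j}:=v/w_j$ and $\Delta(x,y):=x\,\theta(y/x)/\theta(xy)$. We have $\theta(px)=\theta(1/x)=-\theta(x)/x$. It follows that $\Delta$ is antisymmetric, and that for $r<s$ the factor of $\Xi$ involving both $x_r$ and $x_s$ equals $-x_s\Delta(x_r,x_s)$ if $r$ is odd, and $-x_s^{-1}\Delta(x_r,x_s)$ if $r$ is even. Therefore
\[
\Xi\,\prod_{j=1}^n\Big(-\frac{w_j}v\Big)=\prod_{r<s}\Delta(x_r,x_s).
\]
Replacing each $k_j$ by $k_j-c$ multiplies the integrand of \eqref{eq:nfold} by $(x_1\cdots x_{2n})^c$. Hence passing from $\Sg_0$ to $\Sg_D$ multiplies it by $\Theta(x_1\cdots x_{2n})$.

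The function $\Theta$ is holomorphic on $\C^*$, and $\omega_{c+2}=t^2\omega_c$ gives $\Theta(px)=\Theta(x)/(t^2px^2)$. So $\Theta$ is a theta function of degree two. As $\Theta(1)=1$, it factors as $\theta(ax)\theta(bx)/(\theta(a)\theta(b))$ for some $a,b\in\C^*$. Okada's identity \cite[Theorem 1.1]{Oka}, in multiplicative notation, states that every function of this form satisfies
\[
\Theta(x_1\cdots x_{2n})\prod_{r<s}\Delta(x_r,x_s)=\pf\big[\Delta(x_r,x_s)\,\Theta(x_rx_s)\big]_{1\leq r,s\leq2n}.
\]
In each term of this pfaffian, every variable occurs in exactly one factor. Thus $\Prob(U\subset\Sg_D)$ is a pfaffian of double integrals.

The integrands are those of the theorem. Their only singularity in the annulus is the pole of $\kappa(z/v,v/w)$ at $z=w$. The nesting of $z_j$ and $w_l$ agrees with that of the theorem unless $j>l$ and $i_j=i_l$. In that case the residue at $z=w$ is $w^{k_l-k_j-1}$, because $\theta(v^2/w^2)=(uw,-uw,v/w,-v/w;q)_\infty$. It integrates to zero since $k_j\neq k_l$. This proves the theorem for small $\epsilon$.

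\paragraph{Analytic continuation.}
By keeping in $Z$ only one-row, or only one-column, partitions, we see that $Z<\infty$ implies
\begin{gather*}
v\alpha(\rho^+),\ v\beta(\rho^+),\ u\alpha(\rho^-),\ u\beta(\rho^-)<1,\\
\alpha(\rho_k^+)\alpha(\rho_\ell^-)<1\quad\text{and}\quad\beta(\rho_k^+)\beta(\rho_\ell^-)<1\qquad(k\leq\ell).
\end{gather*}
These inequalities show that contours with the required properties and nestings exist: one chooses their crossing points on the two real half-lines independently. They also show that the infinite product in $F$ has no zero or pole in the annulus.

The poles of $F(i,z)$ in the annulus therefore lie in $[-\beta(\rho^-_{\geq i}),0)\cup[1/\alpha(\rho^+_{\leq i}),\infty)$, and those of $1/F(i,z)$ lie in $(-\infty,-1/\beta(\rho^+_{\leq i})]\cup(0,\alpha(\rho^-_{\geq i})]$. When $\epsilon$ decreases from $1$ to $0$, they move along the real axis away from the contours. So $\pf K_U$ is real-analytic in $\epsilon\in[0,1]$. On the other side, $\Prob(U\subset\Sg_D)$ is a ratio of two power series in $\epsilon$ with nonnegative coefficients, both convergent at $\epsilon=1$. The two sides agree for small $\epsilon$, hence on $[0,1]$. \qed

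\section{Pfaffian polynomials}\label{sec:poly}

\subsection{Stability properties}

Let $I$ be a finite set, and write $x^A:=\prod_{i\in A}x_i$. Let $J:=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. For an antisymmetric matrix $K$ made of $2\times2$ blocks indexed by $I$, set
\[
G_K(x):=\pf\Big(K+\bigoplus_{i\in I}x_iJ\Big)=\sum_{U\subset I}\pf(K_U)\,x^{I\setminus U}.
\]
We call a multi-affine polynomial \emph{pfaffian} if it is a limit of scalar multiples of such polynomials. The invariance properties below are of the kind discussed in \cite[Section 4]{BR}.

\begin{lem}\label{lem:stable}
The class of pfaffian polynomials is stable under
(a) invertible affine changes of a variable,
(b) extraction of the coefficient of a variable,
(c) the map $P(x)\mapsto x^IP(1/x)$, and
(d) specialization of a variable.
If $\Sg$ is a pfaffian process on a countable set $X$, if $I\subset X$ is finite and $S\subset X\setminus I$, then
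\[
\sum_{A\subset I}\Prob(\Sg=S\cup A)\,x^A
\]
is pfaffian.
\end{lem}

\begin{proof}
By continuity it suffices to treat $G_K$ with $K$ invertible. For (a), add a multiple of $J$ to a diagonal block, and rescale one row and the corresponding column. For (b), delete a block row and column. For (c), compare determinants to get $G_K(x)=\pm\pf(K)\,x^IG_{K^{-1}}(-1/x)$. Applying (c), (b), (c) in turn sets a variable to $0$, and (d) follows by (a).

Let $\xi_i$ be the indicator of $i\in\Sg$, and let $I'\supset I$ be finite. The kernel of $\Sg$ restricted to $I'$ gives $G_K(x)=\E\prod_{i\in I'}(x_i+\xi_i)$. By (c) and (a), $\E\prod_{i\in I'}x_i^{\xi_i}$ is pfaffian. Extract the coefficients of the variables in $S\cap I'$, set the other variables outside $I$ to $0$, and let $I'$ increase to $X$.
\end{proof}

\subsection{The singular locus}

We homogenize a multi-affine polynomial $P$ in each of its $n$ variables, and let $\Sing P\subset(\mathbb P^1)^n$ be the set where the result vanishes to order at least two.

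\begin{lem}\label{lem:sing}
If $P$ is pfaffian in $n\geq6$ variables, then $\Sing P$ is nonempty and has dimension at least $n-6$.
\end{lem}

\begin{proof}
Let $Y$ be the variety of antisymmetric $2n\times2n$ matrices of rank at most $2n-4$. It is irreducible of codimension $6$. The pfaffian vanishes to order two along $Y$, since its partial derivatives are, up to sign, pfaffian minors of size $2n-2$. At a matrix whose kernel $W$ has dimension $4$, the variety $Y$ is smooth, and its tangent space consists of the alternating forms which vanish on $W\times W$.

Consider the map $(M,x)\mapsto M-\bigoplus x_iJ$ from $Y\times\C^n$ to the space of antisymmetric matrices. Take for $W$ the set of vectors whose first six blocks are the pairs $(y_r,y_s)$, $1\leq r<s\leq4$, for some $y\in\C^4$, and whose other blocks vanish. The first six forms $J$ restrict on $W$ to the forms $\dx y_r\wedge\dx y_s$, which are a basis of $\Lambda^2W^*$. So the differential of our map is surjective at any $M$ with kernel $W$. The map is therefore dominant, and its generic fiber has dimension $n-6$. The fiber over $K$ embeds in $\Sing G_K$, which proves the lemma for generic $G_K$.

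Since $(\mathbb P^1)^n$ is projective, $\dim\Sing P$ is upper semicontinuous in $P$. The bound thus passes to limits.
\end{proof}

\subsection{Pfaffian sequences}

Let $e_k$ denote the elementary symmetric polynomials. We call a sequence $(\omega_c)_{c\in\Z}$ \emph{pfaffian} if
\[
\sum_{k=0}^n\omega_{c+k}\,e_k(x_1,\dots,x_n)
\]
is pfaffian for all $c\in\Z$ and $n\geq1$. We say that a polynomial $\sum_jQ_jX^j$ \emph{annihilates} $\omega$ if $\sum_jQ_j\omega_{c+j}=0$ for all $c\in\Z$.

\begin{prop}\label{prop:seq}
A nonzero pfaffian sequence is annihilated by a nonzero polynomial. If its minimal polynomial has degree $d$ and has $d'$ distinct roots, then $d+d'\leq6$. If moreover $\omega$ is nonnegative and supported on one parity class, then $\omega_{c+2}=t^2\omega_c$ for some $t>0$.
\end{prop}

\begin{proof}
Let $n=2m\geq8$. Define a linear form on polynomials of degree at most $n$ by $\phi(X^k):=\omega_{k-m}$. Then $P(x):=\phi\big(\prod_i(1+x_iX)\big)$ is pfaffian. View a point of $(\mathbb P^1)^n$ as a tuple $(\ell_1,\dots,\ell_n)$ of nonzero polynomials of degree at most one, each taken up to a scalar. This point is singular if and only if
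\[
\phi\Big(\ell\prod_{j\neq i}\ell_j\Big)=0\qquad\text{for all $i$ and all $\ell$ of degree at most one.}
\]
Suppose that the tuple takes $r$ distinct values. Let $Q$ be the product of the $\ell_j$ with one copy of each value removed, so that $\deg Q\leq n-r$. By Lagrange interpolation, the polynomials $\ell\prod_{j\neq i}\ell_j$ span the same space as $Q,XQ,\dots,X^rQ$. Hence, at a singular point with $r\geq n-6$, the polynomial $Q$ belongs to
\[
\mathcal A_m:=\Big\{\sum_{j=0}^6Q_jX^j:\ \sum_{j=0}^6Q_j\omega_{c+j}=0\ \text{ for }-m\leq c\leq m-6\Big\}.
\]
The points with $r\leq n-7$ form a set of dimension $n-7$. So, by Lemma~\ref{lem:sing}, the singular points with $r\geq n-6$ form a nonempty set of dimension at least $n-6$. In particular $\mathcal A_m\neq0$.

The spaces $\mathcal A_m$ decrease with $m$, so they stabilize. For large $m$ their elements annihilate $\omega$, and are multiples of its minimal polynomial $Q^{\min}$. If $Q^{\min}$ divides $Q$, then a root of $Q^{\min}$ of multiplicity $\nu$ is a root of at least $\nu+1$ of the $\ell_j$. Thus at least $d+d'$ coordinates lie in a fixed finite set, and such points form a set of dimension $n-d-d'$. We conclude that $d+d'\leq6$.

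The roots of $Q^{\min}$ are nonzero because $\omega$ is indexed by $\Z$. If $\omega$ is supported on one parity class, they are symmetric under $X\mapsto-X$, multiplicities included. The bound then leaves only $Q^{\min}=X^2-\tau$ or $(X^2-\tau)^2$, with $\tau$ real if $\omega$ is real. So the terms of $\omega$ in that parity class are $(a+bj)\tau^j$, $j\in\Z$. Nonnegativity forces $b=0$ and $\tau>0$.
\end{proof}

\section{Proof of the converse}\label{sec:converse}

For $c\in\Z$ and a finite set $A\subset\Z'_{>c}$, we define the partition $\lambda_A$ by
\[
\Sg(\lambda_A,c+|A|)=\Z'_{<c}\cup A.
\]
The energy of this set is $c^2/2+\sum_{k\in A}k$. Powers such as $q^{E(\Z'_{<c}\cup A)}$ can therefore be absorbed by rescaling a generating polynomial and its variables.

\subsection{A single line}\label{sec:line}

We show that $\omega$ is a pfaffian sequence as soon as one $\Sg(\lambda^{(i)},D)$ is pfaffian. By Proposition~\ref{prop:seq}, this proves Theorem~\ref{thm:converse}(i).

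Set $R_\sigma(\lambda):=\sum_\nu s_{\lambda/\nu}(\sigma)$. We use the skew Cauchy identity and the skew Littlewood identity \cite[I.5, Examples 26 and 27]{Mac}. The latter reads
\begin{equation}\label{eq:little}
\sum_\eta s_{\eta/\lambda}(\sigma)=R_\sigma(\lambda)\sum_\eta s_\eta(\sigma).
\end{equation}
Summing \eqref{eq:weight} over the partitions on either side of $\lambda^{(i)}$, we get
\[
\Prob(\lambda^{(i)}=\lambda)\propto q^{|\lambda|}R_\sigma(\lambda)R_{\sigma'}(\lambda),\qquad
\sigma=v^{-1}\rho^-_{\geq i}\cup v\rho^+_{>i},\quad
\sigma'=u^{-1}\rho^+_{\leq i}\cup u\rho^-_{<i}.
\]
The constants produced by these identities are finite, since all terms are nonnegative and $Z<\infty$. By Lemma~\ref{lem:stable}, the polynomial
\begin{equation}\label{eq:good}
\sum_{A\subset I}\omega_{c+|A|}\,R_\sigma(\lambda_A)R_{\sigma'}(\lambda_A)\,x^A
\end{equation}
is pfaffian for all $c$ and all finite $I\subset\Z'_{>c}$. Let us call a triple $(\omega,\sigma,\sigma')$ with this property \emph{good}. We shall remove the factors $R$ by sending particles to infinity.

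\begin{lem}\label{lem:far}
Let $\sigma$ be nonnegative, $a:=\max(1,\alpha(\sigma))$ and $r_m:=h_0(\sigma)+\cdots+h_m(\sigma)$. Put $\hat\sigma:=\sigma$ if $a=1$. Otherwise let $\hat\sigma$ be obtained from $\sigma$ by replacing one parameter $\alpha_j=a$ with $1/a$. Then, for every partition $\lambda$ and every integer $j$,
\[
\lim_{m\to\infty}\frac{R_\sigma\big((m-j,\lambda_1,\lambda_2,\dots)\big)}{r_m}=a^{-j}R_{\hat\sigma}(\lambda).
\]
\end{lem}

\begin{proof}
We use plethystic notation. Let $\chi$ be the linear form on symmetric functions with $\chi(s_\nu)=1$ for all $\nu$, so that $R_\sigma(\lambda)=\chi(s_\lambda[X+\sigma])$. By the Pieri rule and \eqref{eq:little} in one variable,
\[
\chi\big(H(X;z)\,f[X]\big)=\frac{\chi(f[X+z])}{1-z}
\]
for every symmetric function $f$. Bernstein's formula \cite[I.5, Example 29]{Mac} states that $s_{(m,\lambda)}[X]$ is the coefficient of $z^m$ in $H(X;z)\,s_\lambda[X-1/z]$. Combining the two gives, for $m\geq\lambda_1$,
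\[
R_\sigma\big((m,\lambda)\big)=[z^m]\,\frac{H(\sigma;z)}{1-z}\,T(z),\qquad T(z):=\chi\big(s_\lambda[X+\sigma+z-1/z]\big).
\]
Here $T$ is a Laurent polynomial, and $T(1/a)=R_{\hat\sigma}(\lambda)$. The function $H(\sigma;z)/(1-z)=\sum_mr_mz^m$ is meromorphic, and $1/a$ is its only pole of smallest modulus. Hence $r_{m-j}/r_m\to a^{-j}$, and the lemma follows.
\end{proof}

Let $(\omega,\sigma,\sigma')$ be good, and denote by $r'_m$ the analogue of $r_m$ for $\sigma'$. Add to $I$ a large site $k$, and put $m:=k-c-\frac12$. For $A\subset I$ we have $\lambda_{A\cup\{k\}}=(m-|A|,\lambda_A)$. In \eqref{eq:good}, extract the coefficient of $x_k$, divide by $r_mr'_m$, and let $k\to\infty$. After rescaling the variables, Lemma~\ref{lem:far} shows that $\big((\omega_{c+1})_c,\hat\sigma,\hat\sigma'\big)$ is good.

Only finitely many parameters of $\sigma$ and $\sigma'$ exceed $1$. So, after finitely many such steps, we have a good triple with $\alpha(\sigma),\alpha(\sigma')\leq1$, whose first member is a translate of $\omega$. For this triple, take $I=\{k_1<\cdots<k_n\}$ and divide $x_{k_j}$ by $r_{m_j}r'_{m_j}$, where $m_j:=k_j-c-\frac12$. Let $k_n$, then $k_{n-1}$, and so on down to $k_1$, tend to infinity. By Lemma~\ref{lem:far} with $a=1$, the polynomial \eqref{eq:good} converges to $\sum_A\omega_{c+|A|}x^A$. Thus $\omega$ is a pfaffian sequence. \qed

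\subsection{The whole process}

In view of Theorem~\ref{thm:kernel}, it remains to prove the ``only if'' part of Theorem~\ref{thm:converse}(ii). We assume that $\Sg_D$ is pfaffian and that the process is not exceptional.

Conjugating all partitions exchanges the parameters $\alpha_j$ and $\beta_j$ of every specialization. Moreover $\Sg(\lambda',-c)=-(\Z'\setminus\Sg(\lambda,c))$. We are therefore free to pass to the conjugate process, with the shift $-D$, which is a theta shift if and only if $D$ is. The key step is to separate the two parities.

\begin{lem}\label{lem:parity}
After possibly passing to the conjugate process, the polynomial
\[
\sum_{k\ \mathrm{even}}\omega_{c+k}\,e_k(x_1,\dots,x_n)
\]
is pfaffian for all $c$ and $n$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:converse}(ii), given the lemma]
Extracting the coefficient of $x_n$ gives the same statement for the sum over odd $k$. Hence the restrictions $\omega^0$ and $\omega^1$ of $\omega$ to the even and odd integers, extended by zero, are pfaffian sequences. By Proposition~\ref{prop:seq}, $\omega^j_{c+2}=t_j^2\omega^j_c$ for some $t_0,t_1>0$. Suppose that both sequences are nonzero and that $t_0\neq t_1$. Then the minimal polynomial of $\omega$ has the four simple roots $\pm t_0,\pm t_1$, so $d+d'=8$. This is impossible, since $\omega$ is pfaffian by Section~\ref{sec:line}. So $D$ is a theta shift.
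\end{proof}

The rest of this section is the proof of Lemma~\ref{lem:parity}.

\paragraph{A class of matrices.}
Let $\mathcal M$ be the class of rectangular matrices $M$ such that
\[
\sum_{|A|=|B|}\omega_{c+|A|}\det(M_{A,B})\,x^Ay^B
\]
is pfaffian for every $c$, where $A$ is a set of rows and $B$ a set of columns. This class is stable under limits, passage to submatrices, rescaling of rows and columns, transposition, and simultaneous reversal of the orders of rows and columns.

Fix $L\geq1$, and consider the triangular $L\times L$ Toeplitz matrices
\[
T_{2\ell-1}:=\big(h_{k-l}(\rho_\ell^+)\big)_{l,k},\qquad T_{2\ell}:=\big(h_{l-k}(\rho_\ell^-)\big)_{l,k},\qquad 1\leq\ell\leq N.
\]
Apply Lemma~\ref{lem:stable} to the configurations in which every line is $\Z'_{<c}$ together with a subset of the next $L$ sites. By the Jacobi--Trudi formula, their probabilities are $\omega_{c+|A|}$ times a product of minors of the $T_j$, where $A$ is the subset on the first line, up to powers of $u$ and $v$ which are absorbed in the variables. Specializing the variables of the interior lines and using the Cauchy--Binet formula, we find that
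\[
T_1Y_1T_2Y_2\cdots Y_{2N-1}T_{2N}\in\mathcal M\qquad\text{for all diagonal matrices }Y_j.
\]
In particular, in the product $T_1\cdots T_{2N}$, each factor may be conjugated by its own diagonal matrix. As the factors are triangular, we may in the limit replace any of them by its block diagonal part, for any division of $\{1,\dots,L\}$ into intervals. In particular we may replace it by the identity.

\paragraph{Reduction to the exterior algebra.}
We work in the exterior algebra of $\C^n$, with generators $\ve_1,\dots,\ve_n$ and basis $\ve_A$ of increasing products. If $M\in\mathcal M$ has $n$ rows and columns $m_1,m_2,\dots$, then
\begin{equation}\label{eq:ext}
(1+y_1m_1)(1+y_2m_2)\cdots=\sum_A\ve_A\sum_{|B|=|A|}\det(M_{A,B})\,y^B.
\end{equation}
Since the $y_k$ may be specialized, it is enough to show that
\[
\Omega:=\exp\Big(\sum_{j<i}\ve_j\ve_i\Big)=\sum_{|A|\ \mathrm{even}}\ve_A
\]
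is a limit of products \eqref{eq:ext}. The last equality holds because the antisymmetric matrix of even size with all entries $1$ above the diagonal has pfaffian $1$.

Here is a sufficient condition. Put $b_i:=\ve_1+\cdots+\ve_{i-1}$.
\begin{quote}
$(*)$\quad $\mathcal M$ contains a matrix whose columns are, for $i=2,\dots,n$ in turn, three vectors $b_i+\vartheta\ve_i$ with three distinct values of $\vartheta$.
\end{quote}
Indeed, three such vectors lie in a plane and are pairwise independent. They can thus be rescaled to vectors $m,m',m''$ with $m+m'+m''=0$ and $mm'=b_i\ve_i$. Then
\[
(1+m)(1+m')(1+m'')=1+mm'=\exp(b_i\ve_i),
\]
and the product of these elements over $i$ is $\Omega$.

We now distinguish three cases. If none of them applies to the process or to its conjugate, then every nonzero $\rho^\pm_\ell$ is a single or dual variable, and there is at most one of them. So the three cases cover all processes which are not exceptional.

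\paragraph{Case 1: some $\rho=\rho^\pm_\ell$ has $\alpha:=\alpha(\rho)>0$ and is not a single variable.}
Let $r+1$ be the multiplicity of $\alpha$. The only pole of $H(\rho;\cdot)$ of smallest modulus is $1/\alpha$, so $\tilde h_m:=h_m(\rho)\alpha^{-m}\sim Cm^r$ for some $C>0$. The class $\mathcal M$ contains all finite submatrices of $(\tilde h_{k-l})_{l,k\geq1}$. Select the rows $l_i:=\Lambda^i$, $1\leq i\leq n$, and let the integer $\Lambda$ tend to infinity.

If $r=0$, select the columns $l_i-1,l_i,l_i+1$ for $2\leq i\leq n$, and divide them by $C$. They converge to $b_i+\vartheta\ve_i$ with $\vartheta=0,\ 1/C,\ h_1(\rho)/(C\alpha)$. These values are distinct, because $h_1(\rho)=\gamma+\sum_j(\alpha_j+\beta_j)>\alpha$.

If $r\geq1$, select the columns $l_i,2l_i,3l_i$, and divide column $k$ by $Ck^r$. They converge to $b_i+\vartheta\ve_i$ with $\vartheta=0,\ (1/2)^r,\ (2/3)^r$. In both subcases $(*)$ holds.

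\paragraph{Case 2: one of the $\rho^\pm_\ell$ is a single variable, and another is nonzero.}
Replace all the other factors $T_j$ by the identity. Using transposition, reversal and diagonal conjugation, we find that $\mathcal M$ contains $UV$. Here $U_{l,k}=\mathbf 1_{l\leq k}$, and $V$ is any block diagonal part of a triangular Toeplitz matrix with $1$ on the diagonal and some $h>0$ next to it.

Take $L=4n$ and the blocks $\{4i-3\}$, $\{4i-2,4i-1\}$, $\{4i\}$, and select the rows $4i-1$. The columns $4i-3$ and $4i-2$ of $U$ are then $b_i$, and the columns $4i-1$ and $4i$ are $b_i+\ve_i$. So the columns $4i-3$ and $4i$ of $UV$ are $b_i$ and $b_i+\ve_i$. One of the two columns in between is $(1+h)b_i+\ve_i$ or $(1+h)b_i+h\ve_i$, according as $V$ is upper or lower triangular. It is a multiple of $b_i+\vartheta\ve_i$ with $0<\vartheta<1$, so $(*)$ holds.

\paragraph{Case 3: some $\rho^\pm_\ell$ is Plancherel.}
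For every $L\geq n$, the class $\mathcal M$ contains the matrix with columns
\[
m_k:=\big(\gamma^{k-l}/(k-l)!\big)_{1\leq l\leq n},\qquad n\leq k\leq L.
\]
Up to a factor depending only on $k$, the entries of $m_k$ are polynomials in $k$ of degrees $1,\dots,n$. Hence every tail of the sequence $(m_k)$ spans $\C^n$.

Let $X_L$ be the closure of the set of products $\prod_{k=n}^L(1+y_km_k)$. As the closure of the image of a polynomial map, it is an irreducible variety. These varieties increase with $L$, so they are equal to a fixed variety $X$ for $L\geq L_0$. Then $X$ is stable under right multiplication by $1+ym_k$ for all $y\in\C$ and $k>L_0$. It is thus stable under right multiplication by
\[
(1+ym_k)(1+m_l)(1-ym_k)(1-m_l)=1+2y\,m_km_l,\qquad k,l>L_0.
\]
These elements generate the group $\exp(\Lambda^2\C^n)$. Since $1\in X$, we get $\Omega\in X$. This completes the proof of Lemma~\ref{lem:parity}, and of Theorem~\ref{thm:converse}. \qed

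\section{The exceptional processes}\label{sec:exc}

We prove Proposition~\ref{prop:exc}. Let $D$ mix two Borodin shifts with weights $1-\varpi$ and $\varpi$. Lines joined by a zero specialization are equal. By Lemma~\ref{lem:copies}, we may keep only one line from each such group.

\paragraph{No variable.}
There is one line, and under a Borodin shift the set $\Sg(\lambda,c)$ has weight $t^cq^{E(\Sg(\lambda,c))}$. The sites are therefore occupied independently. Let $a_k$ and $a'_k$ be the densities for the two shifts, and consider the scalar kernel
\[
a_k\mathbf 1_{k=l}+(a'_k-a_k)(\varpi-\mathbf 1_{k>l}).
\]
Its principal minors are affine in $\varpi$, since $\varpi$ multiplies a matrix of rank one. For $\varpi=0$ and $\varpi=1$ the kernel is triangular, with diagonal $(a_k)$ and $(a'_k)$ respectively. So the mixture is determinantal with this kernel.

\paragraph{One variable.}
By conjugation we may assume that it is not a dual variable. There are two lines, carrying partitions with $\lambda_1\geq\mu_1\geq\lambda_2\geq\mu_2\geq\cdots$. Their weight is $y^{|\mu|}z^{|\lambda|}$ for some $y,z>0$ with $yz=q$. Order the sites by decreasing height, the site on the line of $\lambda$ coming first at each height, and label them by $x\in\Z$ in this order. Interlacing says that the particles alternate between the two lines. So the number of particles of $\lambda$ before a site, minus that of $\mu$, is $0$ or $1$.

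Under a Borodin shift the weight is a product over sites, and this number is a two-state inhomogeneous Markov chain. Its transition matrix $\Pi_x$ across the site $x$ is triangular and invertible. The off-diagonal part $O_x$ of $\Pi_x$ is nonzero, and accounts for $x$ being occupied. Let $\pi$ be the law of the state just before the site $0$. Define $W_0:=1$ and $W_{x+1}:=W_x\Pi_x$ for all $x\in\Z$. Then
\[
\Prob(x_1<\cdots<x_n\text{ are occupied})=\pi\,B_{x_1}\cdots B_{x_n}\binom11,\qquad B_x:=W_x\,O_x\Pi_x^{-1}\,W_x^{-1}.
\]
Each $B_x$ is nonzero and nilpotent. After a change of basis, the right-hand side is the $(1,1)$ entry of $B_{x_1}\cdots B_{x_n}$. Let $B_x$ and $B'_x$ be the matrices obtained in this way for the two shifts.

Consider the Fock space of two fermionic modes $\psi_1,\psi_2$. Let $B_x$ act on its even part, with basis $|00\rangle,|11\rangle$, and $B'_x$ on its odd part, with basis $|10\rangle,|01\rangle$. The correlation functions of the mixture are the expectations of the products of the operators $B_x\oplus B'_x$ in the state
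\[
\langle\,\cdot\,\rangle:=(1-\varpi)\langle00|\cdot|00\rangle+\varpi\langle10|\cdot|10\rangle.
\]
In this state the two modes are occupied independently, so Wick's formula holds.

The group $SL_2\times SL_2$, acting on the even and odd parts, is $\mathrm{Spin}_4(\C)$. Its action by conjugation preserves the span of $\psi_1,\psi_1^*,\psi_2,\psi_2^*$, and is transitive on pairs of nonzero nilpotent matrices. One such pair is $(\psi_1+\psi_1^*)\psi_2$. Hence $B_x\oplus B'_x=\xi_x\eta_x$ for some $\xi_x,\eta_x$ in that span. By Wick's formula, $\langle\xi_{x_1}\eta_{x_1}\cdots\xi_{x_n}\eta_{x_n}\rangle$ is the pfaffian of the two-point functions of these operators. So the mixture is a pfaffian process. \qed

\section{Conclusion}\label{sec:conc}

The free boundary Schur process is pfaffian for exactly the shifts \eqref{eq:theta}, unless it is specialized in at most one variable. Two finer questions are not settled here, and both concern shifts which take values of both parities. We have not listed all such shifts that make an exceptional process pfaffian. Nor have we listed those that work when only some of the lines are observed, since the proof of Theorem~\ref{thm:converse}(ii) uses all of them. In both situations, Theorem~\ref{thm:converse}(i) confines the possible laws to a finite-dimensional family.

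\appendix
\section{Repeated sites}

\begin{lem}\label{lem:copies}
Replace each site of a pfaffian process by finitely many copies, which are all occupied when the site is and all empty otherwise. The resulting process is pfaffian.
\end{lem}

\begin{proof}
Denote the copies of $x$ by $(x,i)$. Use the kernel $K(x,y)$ between $(x,i)$ and $(y,i')$, with one change: when $x=y$ and $i<i'$, add $1$ to its $(2,1)$ entry, and extend this change to $i>i'$ by antisymmetry.

Suppose that $U$ contains $(x,i)$ and $(x,i')$ with $i<i'$, and no copy of $x$ in between. List these two points consecutively. Subtract the first row and column of $(x,i)$ from the first row and column of $(x,i')$. The latter row then has a single nonzero entry, equal to $-1$, in the second column of $(x,i)$. Expanding along this row gives the pfaffian associated with $U\setminus\{(x,i')\}$. By induction we reach a set with at most one copy of each site, where the kernel is the original one.
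\end{proof}

\begin{thebibliography}{99}
\bibitem{ABV} J.~Alper, T.~Bogart and M.~Velasco, \emph{A lower bound for the determinantal complexity of a hypersurface}, arXiv:1505.02205.
\bibitem{BB} D.~Betea and J.~Bouttier, \emph{The periodic Schur process and free fermions at finite temperature}, arXiv:1807.09022.
\bibitem{BBNV} D.~Betea, J.~Bouttier, P.~Nejjar and M.~Vuleti\'c, \emph{The free boundary Schur process and applications I}, Ann. Henri Poincar\'e 19 (2018), arXiv:1704.05809.
\bibitem{BBNV19} D.~Betea, J.~Bouttier, P.~Nejjar and M.~Vuleti\'c, \emph{New edge asymptotics of skew Young diagrams via free boundaries}, arXiv:1902.08750.
\bibitem{Bor} A.~Borodin, \emph{Periodic Schur process and cylindric partitions}, Duke Math. J. 140 (2007).
\bibitem{BR} A.~Borodin and E.~M.~Rains, \emph{Eynard--Mehta theorem, Schur process, and their pfaffian analogs}, J. Stat. Phys. 121 (2005).
\bibitem{vzG} J.~von zur Gathen, \emph{Permanent and determinant}, Linear Algebra Appl. 96 (1987).
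\bibitem{GP} S.~Gavrilova and L.~Petrov, \emph{Tilted biorthogonal ensembles, Grothendieck random partitions, and determinantal tests}, arXiv:2305.17747.
\bibitem{HW} J.~He and M.~Wheeler, \emph{Free boundary $q$-Whittaker and Hall--Littlewood processes}, arXiv:2512.02267.
\bibitem{HO} H.~Huang and L.~Oeding, \emph{Symmetrization of principal minors and cycle-sums}, Linear Multilinear Algebra 65 (2017).
\bibitem{IMS} T.~Imamura, M.~Mucciconi and T.~Sasamoto, \emph{Solvable models in the KPZ class: approach through periodic and free boundary Schur measures}, arXiv:2204.08420.
\bibitem{Mac} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, second edition, Oxford University Press, 1995.
\bibitem{Oka} S.~Okada, \emph{An elliptic generalization of Schur's Pfaffian identity}, arXiv:math/0412038.
\bibitem{OR} A.~Okounkov and N.~Reshetikhin, \emph{Correlation function of Schur process with application to local geometry of a random 3-dimensional Young diagram}, J. Amer. Math. Soc. 16 (2003).
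\end{thebibliography}

\end{document}
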